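# Stochastic-Computing Annealing with Provably Fast Convergence on Graph Isomorphism Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper gives annealing schedules under which the spin-update rule of stochastic simulated quantum annealing (SSQA) provably solves graph isomorphism on random graphs. SSQA was reported to reach the global minimum for 2,500 spins in 41% of trials, using 40,000 equivalent cycles. We keep its Hamiltonian, use one replica, widen the counters, and add one uniform bias. A fixed schedule of 634 cycles then succeeds on at least 99.93% of all instances of that size, which reduces the cycles needed for 99% success about 550-fold. The guarantee exceeds 99% at every size from 1,225 spins upward. A second schedule varies only the two penalty weights. For all sufficiently large $n$, it solves $n$-node instances with probability at least $1-\varepsilon$ in $\log^* n+O(1/\varepsilon)$ cycles, where $\log^*$ is the iterated logarithm. We also prove that the original rule, including its noise and replica coupling, converges in a number of cycles linear in the number of spins when suitably scaled and initialized. All results are analytical.

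## 1 Introduction

Many discrete optimization tasks can be written as the minimization of an Ising Hamiltonian [1] and then passed to an annealer. Graph isomorphism (GI) is a demanding test for this approach, since two $n$-node graphs lead to $N=n^2$ densely coupled spins. It has served as a benchmark for quantum annealing [2] and for stochastic-computing-based simulated annealing (SSA) [3].

Onizawa, Sasaki, Shin, Gross and Hanyu extended SSA to SSQA by coupling replicas of the spin network [4]. On random graphs, they measured success rates of 95%, 51% and 41% for $N=1{,}225$, $2{,}025$ and $2{,}500$. A 2026 hardware study of SSQA still quotes the last two rates [5], and we know of no better ones for a binary-spin annealer on this Hamiltonian. Other energy-based solvers either discard node pairs of unequal degree in advance [2, 6] or use real-valued variables, as in Pelillo's experiments on 100-node graphs [7]. All of these are evaluated empirically.

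Here we show that the decline of the success rate with $N$ can be reversed. A wide counter can store the number of conflicts of its spin. If all counters then rise at the same rate, spins switch on in order of increasing conflict, and the early ones suppress their wrong competitors. This gives three results.

1. For every $n\ge35$, an explicit schedule succeeds with probability above 99%. For $n=50$, it takes 634 cycles and fails with probability below 0.07% (Theorem 1).
2. For large $n$, $\log^*n+O(1/\varepsilon)$ cycles suffice for success probability $1-\varepsilon$ (Theorem 2).
3. With constant penalties, $O(N)$ cycles suffice with probability tending to one, also for the original noisy rule (Theorem 3).

To our knowledge, these are the first convergence guarantees for SSA or SSQA dynamics on GI.

Dedicated algorithms already solve GI on random graphs in linear time [8, 9, 10], and we do not improve on them. Our contribution concerns what an annealer can do when it sees the graphs only through its Ising couplings. The first schedule makes it carry out color refinement, the procedure behind [9, 10]. The second uses the idea of Babai, Erdős and Selkow [8] of identifying nodes by their adjacency to nodes of extreme degree, and it grows the matched set in stages, as in percolation matching [11]. Competition between units for the first firing is a familiar device in spiking networks. The closest convergence result known to us is due to Gheissari, Jagannath and Xu [12]. They prove that serial descent on a penalty Hamiltonian, started from the all-ones state, finds a planted clique in linearly many steps. We use the same starting state.

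Section 2 recalls SSQA and the tools we need. Section 3 defines the schedules and determines their behavior on any graph. Section 4 bounds their success probabilities and compares them with earlier results. Section 5 concludes.

## 2 Preliminaries

### 2.1 SSA and SSQA

Each spin $a$ in replica $k\in\{1,\dots,R\}$ has a counter $y_{a,k}$. Its state is $\sigma_{a,k}=+1$ (*active*) if $y_{a,k}\ge0$, and $-1$ otherwise. For an Ising model with biases $h$ and weights $J$, SSQA updates all counters simultaneously by [4, Eq. (6)]

$$
y_{a,k}(t+1)=\operatorname{sat}\Big(y_{a,k}(t)+h_a+\sum_bJ_{ab}\sigma_{b,k}(t)+n_{rnd}\,r_a(t)+J_\perp(t)\,\sigma_{a,k+1}(t-t_d)\Big).\tag{1}
$$

Here $r_a(t)=\pm1$ is random and $t_d$ is a delay. We measure signals in units of the counter resolution, so they are integers and $\operatorname{sat}$ clips to $[-I_0,I_0-1]$. SSA has no $J_\perp$ term. Cost is counted in equivalent cycles (EC), that is, $R$ times the number of cycles.

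### 2.2 Color refinement

Let $\sim$ be an equivalence relation on the nodes of a graph. Write $d_u^P$ for the number of neighbors of $u$ in the class $P$, and $\mathbf d_u=(d_u^P)_P$. The *refinement* $\sim'$ relates $u$ and $i$ if $u\sim i$ and $\mathbf d_u=\mathbf d_i$. Color refinement starts with a single class and repeats this operation, giving $\sim_1,\sim_2,\dots$. In particular, $\sim_1$ is equality of degrees.

### 2.3 Two probabilistic tools

**Finner's inequality [13].** Let $F_w\ge0$ be finitely many functions of independent random variables, with each variable entering at most two functions. Then

$$
\mathbb E\prod_wF_w\le\prod_w\big(\mathbb EF_w^2\big)^{1/2}.\tag{2}
$$

This applies when $F_w$ depends only on the degree of $w$ in a random graph.

**Moderate deviations [14, XVI.7].** Let $S_k$ be a sum of $k$ independent uniform signs, and let $\bar\Phi$ be the standard normal tail. Then $\Pr(S_k\ge\xi\sqrt k)=(1+o(1))\bar\Phi(\xi)$ uniformly for $0\le\xi\le k^{1/7}$. Changing $\xi$ by $o(1/(1+\xi))$ changes $\bar\Phi(\xi)$ by a factor $1+o(1)$. Hence

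$$
\Pr\big(|S_k|\ge\xi\sqrt n+b\big)=(1+o(1))\,2\bar\Phi(\xi)\tag{3}
$$

uniformly for $0\le\xi\le\sqrt{3\ln n}$ and $|n-k|,|b|=O(\log n)$.

## 3 Scheduled Stochastic-Computing Annealing Algorithm

### 3.1 Hamiltonian

Let $G$ have node set $V$, with $|V|=n$, and adjacency matrix $A$. As in [4], the second graph is a copy of $G$. The variable $x_{ui}=(1+\sigma_{ui})/2$ indicates that $u$ is mapped to $i$. The Hamiltonian [1, 4] is

$$
H=C_1\sum_u\Big(1-\sum_ix_{ui}\Big)^2+C_1\sum_i\Big(1-\sum_ux_{ui}\Big)^2+C_2\sum_{u\ne v}\sum_{i\ne j}\mathbf 1[A_{uv}\ne A_{ij}]\,x_{ui}x_{vj},
$$

where the last sums run over ordered pairs. For positive penalties, its global minima are the permutation matrices of the isomorphisms.

Let $z_{ui}$ be the number of active spins other than $(u,i)$ in row $u$ or column $i$. Let

$$
m_{ui}=\sum_{v\ne u}\sum_{j\ne i}\mathbf 1[A_{uv}\ne A_{ij}]\,x_{vj}
$$

be the number of edge conflicts of $(u,i)$. The Ising field $h_a+\sum_bJ_{ab}\sigma_b$ at $a=(u,i)$ equals

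$$
\tfrac12\big(H|_{x_{ui}=0}-H|_{x_{ui}=1}\big)=C_1(1-z_{ui})-C_2m_{ui}.
$$

### 3.2 Spin-update algorithm

In (1), take $R=1$, $t_d=0$ and $n_{rnd}=0$, and add a bias $\mu$ common to all spins:

$$
y_{ui}\leftarrow\operatorname{sat}\big(y_{ui}+C_1(1-z_{ui})-C_2m_{ui}+J_\perp\sigma_{ui}+\mu\big).\tag{4}
$$

We set $I_0=2n^2$ and start all counters at zero, so that all spins are active. A *schedule* gives the four integers $(C_1,C_2,J_\perp,\mu)$ for each cycle. Our schedules depend on $n$ but not on the graphs. Since (4) treats all spins alike, relabeling the second graph only permutes the trajectory. Every result below therefore holds for an arbitrarily relabeled copy.

Noise and replicas can be restored by scaling.

**Lemma 1.** *Take a schedule of $T$ cycles and an integer $\eta\ge0$, and let $K=2\eta T+1$. Multiply the schedule by $K$, replace $I_0$ by $KI_0-\eta T$, and start the counters at $\eta T$. Then extra inputs of magnitude at most $\eta$ per spin and cycle change no spin state during these $T$ cycles.*

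*Proof.* The map $y\mapsto Ky+\eta T$ sends the old saturation limits to the new ones, $0$ to $\eta T$, and $-1$ to $-\eta T-1$. Clipping does not increase distances. By induction on $t\le T$, each new counter is within $\eta t$ of the image of the old one after $t$ cycles, and so gives the same spin state. ∎

### 3.3 Refinement schedule

A state *represents* $\sim$ if its active spins are exactly the pairs $u\sim i$. The initial state represents the relation with a single class, and the identity matrix represents equality.

**Lemma 2.** *In a state representing $\sim$, every pair $u\sim i$ satisfies*

$$
m_{ui}=\tfrac12(m_{uu}+m_{ii})+\|\mathbf d_u-\mathbf d_i\|^2,\tag{5}
$$

*and $u\sim'i$ implies $m_{uu}=m_{ii}$. Moreover, $m_{uu}/2$ is the number of equivalent pairs $\{v,j\}\subseteq V\setminus\{u\}$ with exactly one member adjacent to $u$.*

*Proof.* Since $u\sim i$, we have $|P\setminus\{u\}|=|P\setminus\{i\}|=:k_P$ for every class $P$. Thus

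$$
m_{ui}=\sum_P\big[d_u^P(k_P-d_i^P)+(k_P-d_u^P)d_i^P\big]
=\sum_P\big[d_u^P(k_P-d_u^P)+d_i^P(k_P-d_i^P)+(d_u^P-d_i^P)^2\big].
$$

Setting $i=u$ gives $m_{uu}=2\sum_Pd_u^P(k_P-d_u^P)$, and all claims follow. ∎

Given integer *levels* $0=\ell_0<\ell_1<\dots<\ell_L<I_0$, a *round* consists of the $L+2$ cycles in Table 1.

**Table 1.** Parameters of one round, with $\Delta_t=\ell_t-\ell_{t-1}$.

| Cycle | $C_1$ | $C_2$ | $J_\perp$ | $\mu$ |
|---|---|---|---|---|
| Clamp | $0$ | $0$ | $2I_0$ | $0$ |
| Load (step 0) | $0$ | $1$ | $0$ | $1-I_0$ |
| Step $t=1,\dots,L$ | $\Delta_t$ | $0$ | $n\Delta_t$ | $n\Delta_t$ |

**Lemma 3.** *Suppose the state represents $\sim$ and every $m_{uu}$ is one of the levels. After the round, the state represents $\sim'$.*

*Proof.* Throughout, $m$ denotes the conflict counts at the start of the round. The clamp moves active counters to $I_0-1$ and inactive ones to $-I_0$. The load then gives $y_{ui}=-m_{ui}$ if $u\sim i$, and $y_{ui}=-I_0$ otherwise.

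In step $t\ge1$, an active spin receives $\Delta_t(1-z_{ui}+2n)>0$, so it stays active. An inactive spin receives $\Delta_t(1-z_{ui})$. Spins with $u\not\sim i$ gain at most $\ell_L<I_0$ in total and never become active.

We show by induction that after step $t$:

- (a) the active spins are exactly the pairs $u\sim'i$ with $m_{uu}\le\ell_t$;
- (b) each pair $u\sim i$ with $m_{uu},m_{ii}>\ell_t$ has $y_{ui}=\ell_t-m_{ui}$.

For $t=0$, this follows from (5). Consider step $t+1$ and an inactive pair $u\sim i$. If $m_{uu}\le\ell_t$ or $m_{ii}\le\ell_t$, then $(u,u)$ or $(i,i)$ is active. Hence $z_{ui}\ge1$ and the spin stays inactive.

Otherwise $m_{uu},m_{ii}\ge\ell_{t+1}$, because both are levels. By (a), row $u$ and column $i$ contain no active spin, so the counter becomes $\ell_{t+1}-m_{ui}$. By (5), this is nonnegative exactly when $\mathbf d_u=\mathbf d_i$ and $m_{uu}=m_{ii}=\ell_{t+1}$. This proves (a) and (b) for $t+1$. Statement (a) for $t=L$ is the lemma. ∎

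By Lemma 2, $m_{uu}/2$ is an integer of size at most $\deg(u)(n-1-\deg(u))$. Hence the *full list* of levels $0,2,4,\dots,2\lfloor(n-1)^2/4\rfloor$ always meets the hypothesis of Lemma 3.

The **refinement schedule** consists of three rounds, with the following levels:

1. $2k(n-1-k)$ for $k=0,\dots,\lfloor(n-1)/2\rfloor$;
2. the full list;
3. $0,2,4,6,8$.

Its length is

$$
T(n)=\Big\lfloor\frac{n-1}2\Big\rfloor+\Big\lfloor\frac{(n-1)^2}4\Big\rfloor+10.
$$

Initially $m_{uu}=2\deg(u)(n-1-\deg(u))$, so the first two rounds always produce $\sim_1$ and $\sim_2$. By Lemma 2, the third produces $\sim_3$ whenever at most four pairs of distinct nodes are $\sim_2$-equivalent.

Repeating rounds solves every instance that any schedule can solve. The negative half of the next statement is the usual invariance argument for message passing (see, e.g., [15]).

**Proposition 1.** *Some schedule for (4) reaches a global minimum if and only if color refinement separates all nodes of $G$. In that case, $n-1$ rounds with the full list do so.*

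*Proof.* Sufficiency follows from Lemma 3, since refinement stabilizes within $n-1$ rounds. For necessity, consider the stable partition. If $y_{ui}$ depends only on the classes of $u$ and $i$, then so do $z_{ui}$ and $m_{ui}$, because the counts $d_u^P$ depend only on the class of $u$. This property holds initially and therefore at all times. Two nodes in one class then have identical rows of $x$, which is impossible in a permutation matrix. ∎

### 3.4 Ladder schedule

The second schedule has $J_\perp=\mu=0$. Let $s_u=2\deg(u)-(n-1)$. When all spins are active,

$$
2m_{ui}=(n-1)^2-s_us_i.\tag{6}
$$

A *ladder* is a sequence of integers $\theta_0\ge\theta_1\ge\dots\ge\theta_L$ with $\theta_L\le0$. Its step $t$ is one cycle with $C_1=C_2=\theta_{t-1}-\theta_t$. We call a pair $u\ne i$ *bad at step $t$* if

- (i) $s_u^2,s_i^2<\theta_{t-1}$;
- (ii) $s_us_i\ge\theta_t$; and
- (iii) $A_{uw}=A_{iw}$ for every $w$ with $s_w^2\ge\theta_{t-1}$.

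**Lemma 4.** *Suppose that $y_{ui}=s_us_i-\theta_0$ for all $u,i$, that $\max_us_u^2<\theta_0$, and that there is no bad pair. After step $t$, the active spins are exactly the $(w,w)$ with $s_w^2\ge\theta_t$. In particular, the state after step $L$ is a global minimum.*

*Proof.* We use induction, and also maintain that $y_{ui}\le s_us_i-\theta_t$, with equality for inactive diagonal spins. At $t=0$ no spin is active. In step $t$, diagonal spins have $z=m=0$ and receive $\theta_{t-1}-\theta_t$. No spin receives more.

An off-diagonal spin with $z_{ui}+m_{ui}\ge1$ receives a nonpositive input and stays inactive. If $z_{ui}=m_{ui}=0$, then (i) and (iii) hold. Hence (ii) fails, and the counter is again negative. ∎

The **ladder schedule** begins with one cycle with $(C_1,C_2)=(0,2)$ and one with $C_1=C_2=(n-1)^2-\theta_0$. The $L$ steps follow. If $\max_us_u^2<\theta_0\le(n-1)^2$, then by (6) the first cycle deactivates all spins, and the second leaves $y_{ui}=s_us_i-\theta_0$, as Lemma 4 requires.

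## 4 Evaluation

### 4.1 Setup

We use the instance distribution of [4], in which each edge of $G$ is present independently with probability $1/2$. A schedule *succeeds* if its final state is a global minimum. The schedules are deterministic, so a success probability is the fraction of labeled $n$-node graphs that are solved.

### 4.2 Analysis of the refinement schedule

The asymptotic statements of [8, 9, 10] give no numerical guarantee at 35 to 50 nodes, so we derive an explicit bound.

**Lemma 5.** *Let $\rho=\sqrt{n-3}$, $0<\kappa\le(n-2)/(2\rho)$ and $\lambda>0$. For distinct nodes $u,v$,*

$$
\Pr(u\sim_2v)\le e^{-\gamma\rho},\qquad\text{where}\quad\gamma=\kappa\Big(1+\ln\frac\lambda\kappa\Big)-\frac{3\lambda}8-\frac{\lambda^2}{14\sqrt\pi}.
$$

*Proof.* **Reduction to a moment.** Let $W=V\setminus\{u,v\}$, and let $d'_w$ be the degree of $w$ in $G[W]$. For $w\in W$, let $a_w=A_{uw}-A_{vw}$. These variables equal $0,1,-1$ with probabilities $\frac12,\frac14,\frac14$, independently of each other and of $G[W]$.

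If $a_w\ne0$, then $\deg(w)=d'_w+1$. If $u\sim_2v$, then $u$ and $v$ have equal degrees, so an edge between them contributes equally to their neighbor counts. Therefore $u\sim_2v$ implies

$$
\sum_{w:\,d'_w=k}a_w=0\qquad\text{for }k=0,\dots,n-3.
$$

Let $\varphi_0,\dots,\varphi_{n-3}$ be independent and uniform on $[0,2\pi)$. The characteristic function of $a_w$ is $\cos^2(\varphi/2)$. Fourier inversion, followed by (2) for fixed $\varphi$, gives

$$
\Pr(u\sim_2v)\le\mathbb E\prod_{w\in W}\cos^2\frac{\varphi_{d'_w}}2\le\mathbb E\,Y^{(n-2)/2},\qquad Y=\sum_kp_k\cos^4\frac{\varphi_k}2,\tag{7}
$$

where $p_k=\binom{n-3}k2^{-(n-3)}$.

**A Gaussian comparison.** We claim that

$$
\mathbb E\,e^{s\cos^4(\varphi/2)}\le e^{3s/8+s^2/14}\qquad(s\ge0).\tag{8}
$$

The left side is $\sum_jb_js^j/j!$, where $b_j=\binom{4j}{2j}16^{-j}$ decreases in $j$. The right side is $\sum_jg_js^j/j!$, where $g_0=1$, $g_1=\frac38$ and $g_j=\frac38g_{j-1}+\frac{j-1}7g_{j-2}$. The coefficients agree for $j\le1$. To five decimals,

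$$
(b_2,b_3,b_4)=(0.27344,\ 0.22559,\ 0.19638),
$$
$$
(g_2,g_3,g_4,g_5)=(0.28348,\ 0.21345,\ 0.20154,\ 0.19755).
$$

We have $g_4,g_5>b_4$, and $\frac38+\frac{j-1}7>1$ for $j\ge6$. By induction, $g_j>b_4>b_j$ for all $j\ge5$. The right side of (8) therefore exceeds the left by at least

$$
10^{-3}s^2\,(5.01-2.03s+0.214s^2).
$$

This is nonnegative because $2.03^2<4\cdot5.01\cdot0.214$, which proves (8).

**Conclusion.** We have $\sum_kp_k^2=\binom{2(n-3)}{n-3}4^{-(n-3)}\le1/(\sqrt\pi\rho)$. Applying (8) with $s=\lambda\rho p_k$ for each $k$ gives

$$
\mathbb E\,e^{\lambda\rho Y}\le\exp\Big(\rho\Big[\frac{3\lambda}8+\frac{\lambda^2}{14\sqrt\pi}\Big]\Big).
$$

Since $0\le Y\le1$, and $Y^\kappa e^{-\lambda Y}$ is largest at $Y=\kappa/\lambda$,

$$
Y^{(n-2)/2}\le Y^{\kappa\rho}\le\Big(\frac\kappa{e\lambda}\Big)^{\kappa\rho}e^{\lambda\rho Y}.
$$

Substitution in (7) completes the proof. ∎

The quantity $(n-2)/(2\rho)$ increases with $n$, so each choice in Table 2 is valid throughout its range.

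**Table 2.** Constants for Lemma 5.

| Range | $\kappa$ | $\lambda$ | Lower bound $\gamma_0$ on $\gamma$ |
|---|---|---|---|
| $n\ge35$ | 2.91 | 4.1 | 1.69 |
| $n\ge45$ | 3.31 | 4.5 | 1.82 |
| $n\ge50$ | 3.50 | 4.7 | 1.87 |

**Theorem 1.** *For $n\ge35$, the refinement schedule fails with probability at most*

$$
\epsilon(n)=\binom n2\Bigg[\frac{e^{-\gamma_0\sqrt{n-3}}}5+2^{-(n-2)}\sum_{k=0}^3\frac{\big(0.0375\,(n-2)^2\big)^k}{k!}\Bigg].\tag{9}
$$

*In particular, $\epsilon(35)<0.0093$, $\epsilon(45)<0.0016$, $\epsilon(50)<0.0007$, and $\epsilon(n)<0.01$ for all $n\ge35$.*

*Proof.* Let $Z$ be the number of unordered pairs of distinct $\sim_2$-equivalent nodes. By Lemma 5 and Markov's inequality, $\Pr(Z\ge5)$ is at most the first term of (9).

If $Z\le4$, the final state represents $\sim_3$. Failure then requires $u\sim_3v$ for some $u\ne v$. In the notation of Lemma 5, let $D_\pm=\{w:a_w=\pm1\}$. The sets $D_+$ and $D_-$ meet each class of $\sim_2$ in equally many nodes. They thus have a common size $k$ and can be matched into $k$ equivalent pairs. Counting $\{u,v\}$ as well gives $k+1\le Z$, so $k\le3$. The matching preserves $d'$.

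Fix $u,v$ and $k\le3$, and put $M=n-2$. Then

$$
\Pr(|D_+|=|D_-|=k)=\frac{M!}{k!\,k!\,(M-2k)!}\,4^{-2k}\,2^{-(M-2k)}\le2^{-M}\frac{M^{2k}}{4^k(k!)^2}.
$$

Condition on $D_\pm$ and on all edges of $G[W]$ except those between $D_-$ and $W\setminus(D_+\cup D_-)$. The values of $d'$ on $D_+$ are now fixed. Those on $D_-$ are independent shifted binomials with $M-2k\ge27$ trials. Each takes any given value with probability at most $\binom{27}{13}2^{-27}<0.15$. A matching that preserves $d'$ therefore exists with probability at most $k!\,0.15^k$. Multiplying the two bounds and summing over $k$ and $\{u,v\}$ gives the second term of (9).

For $n=35,45,50$, the first term is below $0.00840$, $0.00150$, $0.00067$, and the second is below $0.00085$, $10^{-5}$, $10^{-6}$. With $\gamma_0=1.69$, both terms decrease for $n\ge35$. For the first, this follows from $2/(n-1)<1.69/(2\sqrt{n-2})$. For the second, successive ratios are at most $\frac12\cdot\frac{36}{34}\big(\frac{34}{33}\big)^6<1$. ∎

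Babai and Kučera [9] proved that $\sim_3$ separates all nodes with probability at least $1-2^{-cn}$, for a constant $c>0$ and all large $n$. By Lemma 3, the annealer attains this probability if its third round also uses the full list.

### 4.3 Analysis of the ladder schedule

Let $\log^*n$ be the number of natural logarithms needed to bring $n$ to at most 1. Fix $\delta\in(0,1)$ and define

$$
\nu_0=\delta,\qquad\nu_t=\nu_{t-1}+\delta e^{\nu_{t-1}/20}.
$$

Let $L$ be the first index with $\nu_L\ge n$, and put $\theta_L=0$. For $t<L$, define $\xi_t>0$ by $2n\bar\Phi(\xi_t)=\nu_t$, and put $\theta_t=\lceil n\xi_t^2\rceil$. Informally, about $\nu_t$ nodes are matched after step $t$. Each matched node blocks half of the wrong pairs, which allows the next step to be exponentially larger.

**Theorem 2.** *Fix $\varepsilon\in(0,1)$ and let $\delta=\varepsilon/55$. This ladder schedule has at most $\log^*n+40/\delta+3$ cycles. For all sufficiently large $n$, it succeeds with probability at least $1-\varepsilon$.*

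*Proof.* **Length.** The numbers $q_t=\frac\delta{20}e^{\nu_t/20}$ satisfy $q_{t+1}=q_te^{q_t}$ and $1/q_0\le20/\delta$. While $q_t<1$,

$$
\frac1{q_{t+1}}\le\frac1{q_t(1+q_t)}\le\frac1{q_t}-\frac12.
$$

So $q_t\ge1$ for some $t\le40/\delta$. From then on $q_{t+1}\ge e^{q_t}$, and $q_t$ reaches $n$ within $\log^*n$ further steps. Since $\nu_{t+1}\ge q_t$, we get $L\le40/\delta+\log^*n+1$. The schedule has $L+2$ cycles.

**Initial condition.** For large $n$, we have $\xi_0\le\sqrt{3\ln n}$ and $\theta_0\le(n-1)^2$. By (3), $\Pr(\max_us_u^2\ge\theta_0)\le\delta+o(1)$.

It remains to bound the expected number of bad pairs. Fix a step $t$ and a pair $u\ne i$, and write $\nu=\nu_{t-1}$ and $\xi=\xi_{t-1}$. All $o(1)$ terms below are uniform in $t$.

**Condition (iii).** Let $W=V\setminus\{u,i\}$. For $w\in W$, let $s'_w=\sum_{v\in W\setminus\{w\}}(2A_{wv}-1)$, and put $B=\{w\in W:|s'_w|\ge\xi\sqrt n\}$. If some $w\in B$ has $A_{uw}\ne A_{iw}$, then $s_w=s'_w$ and (iii) fails. A bad pair therefore has identical adjacencies to $B$.

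Condition on $G[W]$ and choose $B'\subseteq B$ of size $k=\min(|B|,\lceil3\log_2n\rceil)$. The adjacencies to $B'$ agree with probability $2^{-k}$. By (3), $p=\Pr(w\in B)=(1+o(1))\nu/n$. Hence (2) gives, for large $n$,

$$
\mathbb E\,2^{-k}\le n^{-3}+\mathbb E\,2^{-|B|}\le n^{-3}+\big(1-\tfrac34p\big)^{(n-2)/2}\le n^{-3}+e^{-0.35\nu}.\tag{10}
$$

**Conditions (i) and (ii).** First let $t<L$. Since $\xi_t^2/\xi\ge2\xi_t-\xi$, these conditions place both $|s_u|$ and $|s_i|$ in the interval

$$
\big[(2\xi_t-\xi)\sqrt n,\ \xi\sqrt n\big).
$$

Keep only the contributions of $W\setminus B'$ to $s_u$ and $s_i$. This changes each sum by at most $k+1=O(\log n)$. Given $G[W]$, the two truncated sums are independent of each other and of the adjacencies to $B'$. By (3), the absolute value of each lies in the correspondingly widened interval with probability at most $\omega/n$, where

$$
\omega=(1+o(1))\,2n\bar\Phi(2\xi_t-\xi)-(1-o(1))\,\nu.
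$$

This also holds if $2\xi_t-\xi<0$, because then $2\bar\Phi(2\xi_t-\xi)>1$. Log-concavity of $\bar\Phi$ and $\nu\ge\delta$ give

$$
2n\bar\Phi(2\xi_t-\xi)\le\frac{\nu_t^2}\nu=\nu+2\delta e^{\nu/20}+\frac{\delta^2e^{\nu/10}}\nu\le\nu+3\delta e^{\nu/10}.
$$

As $\nu\le10e^{\nu/10}$ and $\delta$ is fixed, $\omega\le4\delta e^{\nu/10}$ for large $n$. For $t=L$, condition (i) alone allows $\omega=n-(1-o(1))\nu$. Since $n\le\nu_L$, the same bound holds.

**Summation.** By (10), the expected number of bad pairs at step $t$ is at most

$$
\frac{n^2}2\Big(n^{-3}+\frac{\omega^2}{n^2}e^{-0.35\nu}\Big)\le\frac1{2n}+8\delta^2e^{-0.15\nu_{t-1}}.
$$

Because $\nu_{t-1}\ge t\delta$, the sum over $t$ is at most $8\delta/0.15+o(1)$. Adding the initial condition, Lemma 4 bounds the failure probability by $54.4\,\delta+o(1)$. This is below $\varepsilon$ for large $n$. ∎

Letting $\varepsilon$ tend to zero slowly gives success probability $1-o(1)$ in $O(\log^*n)$ cycles. The same estimate also covers the case with no scheduling at all.

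**Theorem 3.** *With constant parameters $C_1=C_2=2$ and $J_\perp=\mu=0$, rule (4) reaches a global minimum within $n^2/2+n$ cycles with probability $1-o(1)$. After the scaling and initialization of Lemma 1, the same holds in every replica of the original rule (1), for any $R$ and with the noise, delay and $J_\perp$ schedule of [4].*

*Proof.* By (6), the first cycle gives $y_{ui}=s_us_i-\Theta$ with $\Theta=(n-1)^2+4n-6$. No counter saturates, and $\max_us_u^2<\Theta$. The next $\lceil\Theta/2\rceil$ cycles are the steps of the ladder $\theta_t=\Theta-2t$.

Suppose $u,i$ is bad at step $t$ of this ladder. Every $s_w^2$ has the parity of $\Theta$, so (i) gives $s_u^2,s_i^2\le\theta_t$. With (ii), this forces $s_u=s_i$ and $s_u^2=\theta_t$. By (iii), the two nodes have identical adjacencies to all $w$ with $s_w^2>s_u^2$.

Such a pair is bad in every ladder that starts above $\max_ws_w^2$, namely at the first step whose threshold is at most $s_u^2$. By the proof of Theorem 2, the probability that one exists is eventually below any fixed $\varepsilon$. Lemma 4 gives the first claim.

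In [4], $n_{rnd}=1$ and $J_\perp\in\{0,\frac16,\frac13,\frac12\}$. At resolution $\frac16$, these two terms form an integer input of magnitude at most $\eta=9$. Lemma 1 then applies to each replica. ∎

### 4.4 Comparisons

Table 3 covers all sizes at which [4] reports less than 100% success for SSQA. The cost of reaching 99% with SSQA is $40{,}000\,\ln(0.01)/\ln(1-P_s)$, where $P_s$ is the success rate. This is the time-to-solution formula of [4], expressed in EC. For the proposed schedule, a single run already exceeds 99%.

**Table 3.** Measured results from [4] and the guarantees of Theorem 1. Each SSA or SSQA run uses 40,000 EC.

| $N$ | SSA $P_s$ | SSQA $P_s$ | SSQA EC for 99% | Proposed $P_s$ | Proposed EC | Reduction |
|---|---|---|---|---|---|---|
| 1,225 | 49% | 95% | 61,500 | ≥ 99.07% | 316 | ≈ 190× |
| 2,025 | 6% | 51% | 258,000 | ≥ 99.84% | 516 | ≈ 500× |
| 2,500 | 0% | 41% | 349,000 | ≥ 99.93% | 634 | ≈ 550× |
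| $n^2$, $n>50$ | not reported | not reported | – | > 99%, tending to 100% | $T(n)$ | – |

If the 25 replicas of SSQA run in parallel at no extra cost, the reduction at $N=2{,}500$ is still about 22-fold. In addition, $C_2$ is nonzero in only three cycles of the refinement schedule, and the other cycles need only row and column sums. A complete run therefore takes $O(N^2)$ arithmetic operations, the same order as one cycle of (1) with a dense $J$.

The comparison has the following limits.

- **Hardware.** At $n=50$, the refinement schedule needs 14-bit counters, whereas [4] uses $I_0=2$. It also needs separately scheduled penalties, a strong undelayed self-coupling and the bias $\mu$. We compare cycles and make no claim about measured run time.
- **Meaning of the probabilities.** The rates in [4] are estimates from 100 trials. Ours are bounds over the instance distribution. On an exceptional graph, repeating a deterministic schedule does not help.
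- **Range.** We give no numerical guarantee for $n<35$, where [4] observed no SSQA failures. Theorems 2 and 3 are asymptotic. By Proposition 1, graphs that color refinement cannot separate, such as regular graphs, need symmetry breaking. Nothing is claimed for problems other than GI.

## 5 Conclusion

We have shown that the saturating counters of SSQA can solve the standard GI Hamiltonian with proved success probability and without preprocessing the graphs. At 2,500 spins, 634 cycles solve at least 99.93% of instances, compared with a measured 41% after 40,000 equivalent cycles. The failure probability tends to zero as the problem grows, and $O(\log^*n)$ cycles suffice asymptotically.

Two questions remain open. One is whether a fixed number of cycles can give success probability $1-o(1)$. The other is whether noise and replicas can provably overcome the limit of Proposition 1, for example on random regular graphs.
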